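\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\net}{\mathcal{E}}
\newcommand{\Av}{\mathbf{A}}

\begin{document}

\title[Exact sup bounds]{Exact sup bounds for doubly degenerate
parabolic equations with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of a doubly degenerate parabolic equation in
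$\RN$ with weight $e^{g(|x|)}$, where $g$ grows like a power. Andreucci and
Tedeev found the decay rate of radial and of compactly supported solutions, and
left open the case of general integrable data. For all integrable data, and for
any power-like growth of $g$, we prove the sup bound with the asymptotically
best constant, and we show that every non-trivial solution attains it. For
$g(s)=s^{\alpha}$, $0<\alpha<1$, we also compute the second term of the best
possible bound. Its coefficient is discontinuous at $p=2$, where $p$ is the
exponent of the gradient, and it coincides with the one for radial data if and
only if $p>2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We are concerned with the large time behavior of solutions to
\begin{alignat}{2}
f(x)\,u_t-\Div\big(f(x)u^{m-1}|\nabla u|^{p-2}\nabla u\big)&=0\,,
&\qquad&\text{in }\RN\times(0,+\infty),\label{eq:pde}\\
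u(x,0)&=u_0(x)\,,&&x\in\RN,\label{eq:init}
\end{alignat}
where $f(x)=e^{g(|x|)}$. Our standing assumptions are
\[
N\ge1\,,\qquad p>1\,,\qquad \kappa:=p+m-3>0\,,
\]
and that $g\in C([0,+\infty))\cap C^1((0,+\infty))$, $g(0)=0$, $g(s)>0$ for
$s>0$, with
\begin{equation}\label{eq:g}
\alpha_1\frac{g(s)}{s}\le g'(s)\le\alpha_2\frac{g(s)}{s}\,,\qquad s>0\,,
\end{equation}
for some $0<\alpha_1\le\alpha_2<+\infty$. We put $\di\mu=f\di x$ and assume
$u_0\ge0$, $0<M:=\int u_0\di\mu<+\infty$. The spaces $L^q_f$, $W^{1,p}_f$ refer
to the measure $\mu$, and $B_r=\{|x|<r\}$. We also write
\begin{gather*}
p'=\frac{p}{p-1}\,,\qquad \gamma=\frac{\kappa}{p-1}\,,\qquad
\beta=\frac{p-1}{\kappa+1}\,,\qquad \Ka=N\kappa+p\,,\\
\Av(y)=|y|^{p-2}y\,,\qquad \Lp w=f^{-1}\Div\big(f\Av(\nabla w)\big)\,.
\end{gather*}

\begin{definition}\label{d:sol}
A solution to \eqref{eq:pde}--\eqref{eq:init} is a function $u\ge0$ such that
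\[
u\in C([0,+\infty);L^1_f(\RN))\,,\qquad
v:=u^{1/\beta}\in L^p_{\rm loc}((0,+\infty);W^{1,p}_f(\RN))\,,
\]
$u(0)=u_0$, and $u_t=\beta^{p-1}\Lp v$ in the weak sense. Subsolutions and
supersolutions are defined by the corresponding inequalities.
\end{definition}

Solutions are constructed in the standard way, by implicit time discretization
of the Dirichlet problem in expanding balls (see \cite{AL}). They are unique by
Lemma~\ref{l:comp} below.

Andreucci and Tedeev \cite{AT1} proved that, for $M=1$ and large $t$,
\begin{equation}\label{eq:AT}
\|u(t)\|_\infty\le c\,\Big[\frac{g^{-1}(\log t)^p}{t\log t}\Big]^{1/\kappa},
\end{equation}
if $p<N$, $\alpha_2/(\alpha_2+1)\le\alpha_1\le\alpha_2<1$, and $u$ is radial or
compactly supported. They posed the non-radial case as an open problem. Here we
answer three questions. Does \eqref{eq:AT} hold for all data? What is the best
constant? Do radial data give the slowest decay?

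The answers are expressed by means of the rescaled time and pressure
\begin{equation}\label{eq:Q}
\tau=\log\big(Mt^{1/\kappa}\big)\,,\qquad
Q(x,\tau)=\frac1\gamma\big(\kappa t\,u(x,t)^{\kappa}\big)^{\frac1{p-1}}\,,
\end{equation}
and of the functions
\[
V(r)=\mu(B_r)\,,\qquad \ell(r)=\frac{V(r)}{V'(r)}\,,\qquad
\Phi(r)=\int_0^r\ell(s)^{\frac1{p-1}}\di s\,.
\]
By \eqref{eq:ell} below, $\Phi(\infty)=\infty$ if and only if
$\int^\infty(s/g(s))^{1/(p-1)}\di s=\infty$. For $\tau>1$ and $k\in\mathbb R$
(with $\tau$ large if $k<0$) we set
\begin{gather*}
R=g^{-1}(\tau)\,,\qquad R_k=g^{-1}(\tau+k\log\tau)\,,\\
\Lambda=\max_{[0,R]}\ell^{p'}\,,\qquad
E=\Lambda\log\Big(e+\frac{\Phi(R)}{\Lambda}\Big)\,.
\end{gather*}

\begin{theorem}\label{t:sup}
Assume $\Phi(\infty)=\infty$. Then $E=o(\Phi(R))$ as $\tau\to+\infty$, and there
are $C$, $\tau_*$ depending only on $N,p,m,g$ such that every solution satisfies
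\begin{equation}\label{eq:up}
Q(x,\tau)\le\big(\Phi(R)-\Phi(|x|)\big)_++CE\,,\qquad x\in\RN,\ \tau\ge\tau_*\,.
\end{equation}
Moreover, for $\tau$ larger than a time depending on $u_0$,
\begin{equation}\label{eq:low}
Q(x,\tau)\ge\big(\Phi(R)-\Phi(|x|)\big)_+-CE\,,\qquad x\in\RN.
\end{equation}
In particular, for every solution, as $t\to+\infty$,
\begin{equation}\label{eq:exact}
\|u(t)\|_\infty=(1+o(1))\,(\kappa t)^{-1/\kappa}\big(\gamma\Phi(R)\big)^{1/\gamma}.
\end{equation}
\end{theorem}

If $\alpha_2<p$, then $\Phi(R)^{p-1}$ is comparable to $R^p/\tau$. Thus
\eqref{eq:AT} holds for all integrable data, and to leading order non-radial
data behave like radial ones. At the next order this may fail. Define
\[
\mathcal S(t,M)=\sup\Big\{\|u(t)\|_\infty:\ \int u_0\di\mu=M\Big\}\,,
\]
and let $\mathcal S_{\rm rad}(t,M)$ be the same supremum taken over radial data.

\begin{theorem}\label{t:second}
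Let $N\ge2$, $g(s)=s^\alpha$, $0<\alpha<1$. Set
\begin{gather*}
c_*=(\alpha\kappa)^{-\frac1\kappa}\Big(\frac{\kappa}{p-\alpha}\Big)^{\frac{p-1}\kappa},
\qquad \nu=N-1+\frac{1-\alpha}{\alpha}\Big(N+\frac p\kappa\Big)\,,\\
\nu_*=\begin{cases}
(N-1)/2\,,&1<p<2\,,\\
(N-1)(1-\alpha)/(2-\alpha)\,,&p=2\,,\\
0\,,&p>2\,.
\end{cases}
\end{gather*}
Then, as $\tau\to+\infty$,
\begin{align}
\mathcal S(t,M)&=c_*t^{-\frac1\kappa}
\big[\tau-(\nu-\nu_*+o(1))\log\tau\big]^{\frac{p-\alpha}{\alpha\kappa}},
\label{eq:S}\\
\mathcal S_{\rm rad}(t,M)&=c_*t^{-\frac1\kappa}
\big[\tau-(\nu+o(1))\log\tau\big]^{\frac{p-\alpha}{\alpha\kappa}}.
\label{eq:Srad}
\end{align}
The expansion \eqref{eq:Srad} also holds for $\|u(t)\|_\infty$ whenever $u_0$ is
radial or compactly supported.
\end{theorem}

For the weights excluded by Theorem~\ref{t:sup}, the best bound does not depend
on the mass.

\begin{theorem}\label{t:univ}
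Assume $\Phi(\infty)<\infty$. There is a continuous, positive, radial function
$W$, vanishing at infinity, such that every solution satisfies $Q(\tau)\le W$
for all $\tau$, and $Q(\tau)\to W$ uniformly in $\RN$ as $\tau\to+\infty$.
\end{theorem}

The same tools give the sharp form of the support estimate of \cite{AT1}.

\begin{theorem}\label{t:fsp}
There is $k=k(N,p,m,g)>0$ such that, if $u_0$ has compact support, then
$B_{R_{-k}}\subset\supp u(t)\subset B_{R_k}$ for large $t$. Both radii are
asymptotic to $g^{-1}(\kappa^{-1}\log t)$.
\end{theorem}

\subsection{Example: power function}
Let $g(s)=s^\alpha$. Then \eqref{eq:exact} reads
\begin{alignat*}{2}
\|u(t)\|_\infty&\sim c_*\,t^{-1/\kappa}
\big(\kappa^{-1}\log t\big)^{\frac{p-\alpha}{\alpha\kappa}},&\qquad&0<\alpha<p\,,\\
\|u(t)\|_\infty&\sim(\kappa t)^{-1/\kappa}
\big(\gamma p^{-p'}\log\log t\big)^{1/\gamma},&&\alpha=p\,.
\end{alignat*}
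For $\alpha>p$ Theorem~\ref{t:univ} applies.

\subsection{Example: Zygmund function}
Let $g(s)=s^\alpha[\log(c+s)]^b$ with $0<\alpha<p$, $b>0$, $c>1$. Then
$\ell(r)\sim r/(\alpha g(r))$, and every solution satisfies
\[
\|u(t)\|_\infty\sim c_*\,(\tau t)^{-1/\kappa}
\Big[\frac{\alpha^b\tau}{(\log\tau)^b}\Big]^{\frac{p}{\alpha\kappa}}.
\]

\begin{remark}
For the weights of Theorem~\ref{t:second}, $E/\Phi(R)$ has the order
$\log\tau/\tau$. Hence the order of the error in \eqref{eq:low} is optimal. By
adding nearly extremal data of masses $2^{-j}$ one also obtains a single datum
for which $\|u(t)\|_\infty$ has the expansion \eqref{eq:S} along a sequence of
times. We do not identify the terms $o(1)$ in \eqref{eq:S}--\eqref{eq:Srad}, nor
the second term for other weights.
\end{remark}

The closest earlier result is in \cite{AT2}. There the rate \eqref{eq:AT} is
extended to $\alpha_2<p<N$, and shown to be optimal, for bounded and compactly
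supported data. The constants depend on the data, and they differ in the upper
and lower bounds. The barriers of \cite{AT2} descend from those of Grillo,
Muratori and V\'azquez \cite{GMV1}, who treated the porous medium equation on
Cartan--Hadamard manifolds and found the factor $\log\log t$ in the critical
case. For that equation, V\'azquez \cite{V15} obtained the exact asymptotics on
hyperbolic space, and sup bounds for integrable data follow from functional
inequalities in \cite{GM} and, for radial data, in \cite{MR}.
Theorem~\ref{t:univ} is the analogue for \eqref{eq:pde} of the result of
\cite{GMV2}; see \cite{SV} for doubly nonlinear equations in bounded domains. We
know of no earlier counterpart of \eqref{eq:S}.

We do not use global Sobolev inequalities. The monotonicity of B\'enilan and
Crandall \cite{BC} and a local elliptic estimate show that $Q$ is small wherever
the weight is large compared with the mass. This replaces compactness of the
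support and allows us to use barriers. Lower bounds rely on the comparison of
concentrations (see \cite{V05}). In Theorem~\ref{t:second}, angular perturbations
of the radial profile obey approximately a viscous Hamilton--Jacobi equation on
the sphere, with the radius in the role of time, which we handle by a Cole--Hopf
substitution. Its quadratic term has the sign of $2-p$, and this produces the
three cases.

Section~\ref{s:aux} collects the auxiliary results. Sections \ref{s:sup},
\ref{s:second}, \ref{s:univ} and \ref{s:fsp} contain the proofs of Theorems
\ref{t:sup}, \ref{t:second}, \ref{t:univ} and \ref{t:fsp}. The last statement of
Theorem~\ref{t:second} uses Theorem~\ref{t:fsp}, whose proof depends only on
Sections \ref{s:aux} and \ref{s:sup}.

\section{Auxiliary results}\label{s:aux}

The scaling $u\mapsto ku(x,k^\kappa t)$ preserves \eqref{eq:pde} and the function
$Q(x,\tau)$, so we assume $M=1$. Unless otherwise stated, $c$ and $C$ are
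positive constants depending on $N,p,m,g$ and on parameters already fixed, and
$a\asymp b$ means $ca\le b\le Ca$. We write $x=r\theta$, $r=|x|$. Inequalities
for $u$ and $Q$ hold almost everywhere in space.

By \eqref{eq:g}, $y^{\alpha_2}g(r)\le g(yr)\le y^{\alpha_1}g(r)$ for $0<y<1$, so
that $g(r)-g(yr)\asymp(1-y)g(r)$. Therefore
\begin{equation}\label{eq:ell}
\ell(r)=r\int_0^1y^{N-1}e^{g(yr)-g(r)}\di y\asymp\frac{r}{1+g(r)}\,.
\end{equation}
From this and the definition of $\Phi$,
\begin{equation}\label{eq:Phi}
\Lp\Phi=1\,,\quad |\nabla\Phi|^p=\ell^{p'},\quad
\mathrm{d}\Phi=\ell^{p'}\mathrm{d}\log V\,,\quad \Phi\ge c(1+g)\ell^{p'}.
\end{equation}
For large $\tau$ we get $\Phi(R)\le C\tau\Lambda$. Since
$y\log(e+\Phi(R)/y)$ increases with $y$, we also get
$E\ge c\,\ell(R)^{p'}\log\tau$. Thus, for fixed $k$, we have $R_k/R\to1$ and
\begin{equation}\label{eq:shift}
|\Phi(R_k)-\Phi(R)|\le C\ell(R)^{p'}\log\tau\le CE\,.
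\end{equation}
Finally, for large $\tau$ the quantities $R$, $\ell(R)$, $\Phi(R)$ and
$V(R_k)e^{-\tau}\tau^{-k}$ lie between two powers of $\tau$ whose exponents do
not depend on $k$.

The pressure $P=u^\gamma/\gamma$ solves $P_t=\gamma P\Lp P+|\nabla P|^p$. Hence
\eqref{eq:pde} takes the equivalent forms
\begin{gather}
Q_\tau=\gamma Q(\Lp Q+1)+|\nabla Q|^p\,,\label{eq:Qeq}\\
(w^\beta)_\tau=c_1\Lp w+w^\beta\,,\qquad w=Q^{\frac{\kappa+1}{\kappa}},\quad
c_1=\Big(\frac{\kappa}{\kappa+1}\Big)^{p-1}.\label{eq:weq}
\end{gather}
Here $w^\beta=Q^{1/\gamma}=c_0e^\tau u$, with
$c_0=\kappa^{1/\kappa}\gamma^{-1/\gamma}$. A Lipschitz barrier satisfying weakly
an inequality in \eqref{eq:Qeq} on $\{Q>0\}$ gives a sub- or supersolution of
\eqref{eq:pde}. Indeed, for all our barriers $|\{0<Q<\eps\}|=O(\eps)$, so the
cutoff $\min(Q/\eps,1)$ produces an error $O(\eps^{1/\gamma})$. We also use that
a minimum of weak supersolutions of $\Lp\Psi=h(x)$ is a supersolution, and a
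maximum of subsolutions is a subsolution.

The following comparison principle is proved by Otto's method \cite{Otto}.

\begin{lemma}\label{l:comp}
Let $u_1$, $u_2\in C([t_1,t_2];L^1_f(\Omega))$ be a non-negative subsolution and
supersolution in $\Omega\times(t_1,t_2)$, with
$v_i=u_i^{1/\beta}\in L^p_{\rm loc}((t_1,t_2);W^{1,p}_f(\Omega))$. Assume that
$(v_1(t)-v_2(s))_+\in W^{1,p}_{0,f}(\Omega)$ for almost all $(t,s)$ near the
diagonal. Then $\int_\Omega(u_1-u_2)_+\di\mu$ is non-increasing in time.
\end{lemma}

\begin{proof}
Let $T(y)=\min(y_+/\eps,1)$, $\eta=T(v_1(t)-v_2(s))$, and
\begin{align*}
I_1(t,s)&=\int_\Omega\int_0^{u_1(t)}T(y^{1/\beta}-v_2(s))\di y\di\mu\,,\\
I_2(t,s)&=\int_\Omega\int_{u_2(s)}^\infty T(v_1(t)-y^{1/\beta})\di y\di\mu\,.
\end{align*}
By convexity in $u_1(t)$, and by testing the inequality for $u_1$ with $\eta$,
\begin{align*}
I_1(t,s)-I_1(t-h,s)&\le\int_\Omega\eta\,(u_1(t)-u_1(t-h))\di\mu\\
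&\le-\beta^{p-1}\int_{t-h}^t\int_\Omega\Av(\nabla v_1(t'))\cdot\nabla\eta\di\mu\di t'.
\end{align*}
We treat $I_2$ in the same way, divide by $h$ and let $h\to0$. In the sense of
distributions this gives
\[
\partial_tI_1+\partial_sI_2\le-\beta^{p-1}\int_\Omega
\big(\Av(\nabla v_1(t))-\Av(\nabla v_2(s))\big)\cdot\nabla\eta\di\mu\le0\,.
\]
As $\eps\to0$, both $I_i$ tend to the continuous function
$I=\int_\Omega(u_1(t)-u_2(s))_+\di\mu$. Thus $(\partial_t+\partial_s)I\le0$.
\end{proof}

On taking $\Omega=\RN$ we see that solutions are unique, that they are ordered
like their data, and that $\int u(t)\di\mu\le1$.

\begin{lemma}\label{l:loc}
The function $Q$ is non-decreasing in $\tau$. If $B$ is the ball of center
$x\ne0$ and radius $\varrho\le2\ell(|x|)$, then
\begin{equation}\label{eq:loc}
\sup_{\frac12B}Q(\tau)\le C\varrho^{p'}
+C\Big(\varrho^{-N}\int_BQ(y,\tau)^{1/\gamma}\di y\Big)^{\gamma}.
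\end{equation}
Moreover, with $k_0=2\Ka/\kappa$ and $\tau\ge C$,
\begin{equation}\label{eq:ext}
Q(x,\tau')\le C\big(e^{\tau'}/f(x)\big)^{\kappa p'/\Ka},\qquad
|x|\ge R_{k_0}\,,\quad\tau'\le\tau\,.
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{BC}, comparison gives $ku(x,k^\kappa t)\ge u(x,t)$ for $k>1$, which
is the first claim. Hence $-c_1\Lp w\le w^\beta$ for almost all $\tau$. This
inequality keeps its form when lengths are divided by $\varrho$ and $Q$ by
$\varrho^{p'}$. The oscillation of $g$ on $B$ is bounded, by \eqref{eq:g} and
\eqref{eq:ell}.

We recall the local maximum principle (\cite{Tru}, \cite[Chapter~3]{MZ}): if
$a\asymp1$, $0\le z\in W^{1,p}(B_1)$ and $-\Div(a\Av(\nabla z))\le Cz^{p-1}$,
then $\sup_{B_{1/2}}z\le C_q(\int_{B_1}z^q)^{1/q}$ for all $q>0$. Since
$\beta<p-1$, after scaling it applies to $z=1+w$. With $q=\beta$ it yields
\eqref{eq:loc} for almost all $\tau$, and then for all $\tau$ by continuity in
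$L^1_f$.

The integral in \eqref{eq:loc} at time $\tau'$ is at most $Ce^{\tau'}/f(x)$. The
choice $\varrho=(e^{\tau'}/f(x))^{\kappa/\Ka}$ then gives \eqref{eq:ext}. It is
admissible because $\varrho\,g(r)\le2/\tau$ for $r\ge R_{k_0}$, while
$\ell(r)g(r)\ge c$.
\end{proof}

\begin{lemma}\label{l:stat}
Let $\bar Q$ be a stationary supersolution of \eqref{eq:Qeq} in $B_\rho$, which
is Lipschitz and positive in the closed ball. If $Q(\tau)\le\bar Q$ on
$\partial B_\rho$, in the sense of essential upper limits, then
$Q(\tau)\le\bar Q$ in $B_\rho$.
\end{lemma}

\begin{proof}
For $\eps>0$, $(1+\eps)\bar Q$ is a supersolution too. By monotonicity it
exceeds $Q(\tau')$ by a fixed amount near $\partial B_\rho$, for all
$\tau'\le\tau$. The corresponding supersolution $\bar u$ of \eqref{eq:pde} tends
uniformly to $+\infty$ as $t\to0$, so that
$\int_{B_\rho}(u-\bar u)_+\di\mu\to0$. Apply Lemma~\ref{l:comp} and let
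$\eps\to0$.
\end{proof}

\begin{lemma}\label{l:pos}
For every solution and every $\rho>0$, $\operatorname{ess\,inf}_{B_\rho}Q(\tau)>0$
for large $\tau$.
\end{lemma}

\begin{proof}
Here constants may depend on $u$ and $\rho$, but not on $k\in(0,1)$. The function
$w$ is non-decreasing in time, and $(w^\beta)_\tau\ge c_1\Lp w$. After enlarging
$\rho$, we may assume that from some time on $w\ge c$ on a fixed subset of
$B_{2\rho}$ of positive measure.

Test the inequality with $\zeta^p(w+k)^{1-p}$, where $\zeta$ is a cutoff function
equal to $1$ on $B_{2\rho}$. The time derivative contributes a term bounded
independently of the length of the time interval, because
$\int_0^\infty(y+k)^{1-p}y^{\beta-1}\di y<\infty$. Averaging over a long
interval, we find a time $s_0$ at which
$\int_{B_{2\rho}}|\nabla\log(w+k)|^p\di x\le C$. By the Poincar\'e inequality,
for small $k$,
\[
Y_0:=|\{w(s_0)<k\}\cap B_{2\rho}|\le C|\log k|^{-p}.
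\]

Next let $k_j=k(1+2^{-j})/2$, $\rho_j=\rho(1+2^{-j})$,
$s_j=s_0+k^{\beta+1-p}(1-2^{-j})$ and $Y_j=|\{w(s_j)<k_j\}\cap B_{\rho_j}|$. Let
$\zeta_j$ be a standard cutoff function between $B_{\rho_{j+1}}$ and
$B_{\rho_j}$. Test with $\zeta_j^p(k_j-w)_+$ on $(s_j,s_{j+1})$. By monotonicity,
at some time in this interval $\phi=\zeta_j(k_j-w)_+$ satisfies
\[
\int|\nabla\phi|^p\di x\le C2^{jp}k^pY_j\,,\quad |\{\phi>0\}|\le Y_j\,,\quad
|\{\phi\ge k2^{-j-2}\}|\ge Y_{j+1}\,.
\]
The inequality $\int\phi^p\le C|\{\phi>0\}|^{p/N}\int|\nabla\phi|^p$ gives
$Y_{j+1}\le C4^{jp}Y_j^{1+p/N}$. If $k$ is small, then $Y_0$ is small and
$Y_j\to0$. Thus eventually $w\ge k/2$ in $B_\rho$.
\end{proof}

For radial $z$ we write $Z_z(r)=\int_{B_r}z\di\mu$. The next lemma is a weighted
version of the classical comparison of concentrations \cite{V05}.

\begin{lemma}\label{l:conc}
Let $u_0$, $\tilde u_0$ be bounded, compactly supported, radial and
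non-increasing, with arbitrary masses and $Z_{\tilde u_0}\le Z_{u_0}$. Then the
corresponding solutions are radial and non-increasing, and
$Z_{\tilde u(t)}\le Z_{u(t)}$ for all $t$.
\end{lemma}

\begin{proof}
By uniqueness it suffices to consider one step $u-h\Lp v=z$ of the implicit
scheme in a ball $B_\rho$, with $u=v^\beta$, $v(\rho)=0$, and $z\ge0$ radial and
non-increasing. Its solution is radial, non-negative, of class $C^1$, and
\[
Z_u-Z_z=hV'|v'|^{p-2}v'\,.
\]
On a maximal interval where $v'>0$, this function is positive and vanishes at
both ends. But it is a convex function of $V$ there, since $u-z$ increases. Hence
$v'\le0$.

Now let $Z_{\tilde z}\le Z_z$, and let $(a,b)$ be a maximal interval where
$Z_{\tilde u}>Z_u$. There $\tilde v-v$ is strictly increasing. Since
$Z_{\tilde u}-Z_u$ vanishes at $a$, necessarily $\tilde v>v$ on $(a,b]$. Then
$Z_{\tilde u}-Z_u$ increases on $(a,b)$, so that $b=\rho$. This contradicts
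$\tilde v(\rho)=v(\rho)$.
\end{proof}

From now on $\tau$ is a large final time, $\tau'$ is the running time, and
\[
\tau_0=\tau-\kappa^{-1}\log\tau\,,
\]
which corresponds to the original time $t_0=t/\tau$.

\begin{lemma}\label{l:transfer}
For every solution there is $\delta>0$ such that the following holds for large
$\tau$. Let $\underline Q$ be a compactly supported subsolution on
$[\tau_0,\tau+1]$, which is radial, non-increasing in $r$ and non-decreasing in
time. Assume
\[
\sup\underline Q(\tau_0)^{1/\gamma}+\int\underline Q(\tau_0)^{1/\gamma}\di\mu
\le\delta e^{\tau_0}.
\]
Then there is a radial non-increasing function $Q_*\le Q(\tau)$ with
\begin{equation}\label{eq:transfer}
\int_{B_r}Q_*^{1/\gamma}\di\mu\ge\Big(1+\frac1\tau\Big)^{-1/\kappa}
\int_{B_r}\underline Q(\tau)^{1/\gamma}\di\mu\,,\qquad r>0\,.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:pos}, $u(t_1)\ge a\mathbf 1_{B_1}$ for some $t_1,a>0$. Let
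$\underline u$ correspond to $\underline Q$. Let $u_*$ and $\tilde u$ be the
solutions with data $a\mathbf 1_{B_1}$ and $\underline u(t_0)$. For small
$\delta$ the second datum is at most $a$ and has mass at most $aV(1)$, so that
Lemma~\ref{l:conc} applies. By comparison, $u(t)\ge u_*(t-t_1)$ and
$\tilde u(t-t_1)\ge\underline u(t-t_1+t_0)$. For large $t$ we have
$t\le t-t_1+t_0\le t(1+1/\tau)$. Thus we may take
$Q_*=(c_0e^\tau u_*(t-t_1))^\gamma$.
\end{proof}

In the rest of this section $g(s)=s^\alpha$, $0<\alpha<1$, and $n=N-1\ge1$. We
set
\[
\sigma=\frac{p-\alpha}{p-1}\,,\qquad
\Phi_0(r)=\frac{\alpha^{-1/(p-1)}}{\sigma}\,r^\sigma,\qquad
\ell_0=\frac1{g'(R)}\,,\qquad\lambda=\ell_0^{p'}.
\]
An integration by parts gives $\ell g'=1+O(r^{-\alpha})$ as $r\to\infty$, whence
$\ell'=1-\ell(g'+n/r)=O(r^{-\alpha})$. It follows that
\begin{equation}\label{eq:power}
\begin{gathered}
\Phi-\Phi_0=O(1+r^{\sigma-\alpha})\,,\qquad
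\lambda\asymp\Lambda\asymp R^{\sigma-\alpha},\qquad\Phi(R)\asymp\tau\lambda\,,\\
\Phi(R_k)=\Phi(R)+k\lambda\log\tau+o(\lambda)\,,\qquad
\ell_0^{N+p/\kappa}\asymp\tau^{\nu-n}.
\end{gathered}
\end{equation}
For a finite set $\net\subset\Sn$ let
$z_\net(\theta)=\min_{\xi\in\net}(1-\theta\cdot\xi)$.

\begin{lemma}\label{l:cone}
Let $p\ne2$ and $\varsigma=\operatorname{sign}(2-p)$. For every large $\eta$
there are $z_0\in(0,1/(2\eta))$ and $C$ with the following property. If
$z_\net<z_0$ on $\Sn$ and $\Psi_0=\Phi_0(r)(1+\varsigma\eta z_\net(\theta))$,
then there is a locally Lipschitz $\Psi\ge0$ such that
\[
\varsigma(\Lp\Psi-1)\le0\,,\qquad
|\Psi-\Psi_0|+|\nabla\Psi|^p\le C(1+r^{\sigma-\alpha})\qquad\text{in }\RN,
\]
and $\nabla\Psi=(1+O(r^{-\alpha}))\nabla\Psi_0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $z=1-\theta\cdot\xi$ and $\psi=\Phi_0(r)(1+\varsigma\eta z)$. Since
$|\nabla_\theta z|^2=z(2-z)$,
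\[
g'|\nabla\psi|^{p-2}\psi_r=(1+\varsigma\eta z)
\Big[(1+\varsigma\eta z)^2+\frac{\eta^2}{\sigma^2}z(2-z)\Big]^{\frac{p-2}2}=:J(z)\,.
\]
We have $J(0)=1$, and $\varsigma J'(0)=(p-1)\eta-|p-2|\eta^2/\sigma^2<0$ for
large $\eta$. Hence $\varsigma(J-1)\le0$ on some interval $[0,z_0]$. On the cone
$\{z\le z_0\}$ the function $\Div\Av(\nabla\psi)$ is smooth and homogeneous of
degree $-\alpha$. We take the minimum over $\xi\in\net$ if $p<2$, and the maximum
if $p>2$. With $a=\alpha/\sigma<1$ we obtain, in $\RN\setminus\{0\}$,
\[
\varsigma(\Lp\Psi_0-1)\le C_1\Psi_0^{-a}\,,\qquad
|\nabla\Psi_0|^p\le C_1\Psi_0^{1-a}.
\]
For $K\ge2C_1$ define $F$ by $F(0)=0$ and
$F'(y)^{p-1}=G(y):=(1-\varsigma Ky^{-a})_+$. Then $F(y)=y+O(1+y^{1-a})$, and
\[
\Lp F(\Psi_0)=G(\Psi_0)\Lp\Psi_0+G'(\Psi_0)|\nabla\Psi_0|^p.
\]

If $p<2$, this is at most $1-(K-C_1)\Psi_0^{-a}$ where $G(\Psi_0)>0$, and it
vanishes elsewhere, in particular near the origin. We take $\Psi=F(\Psi_0)$.

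If $p>2$, it is at least $1+\Psi_0^{-a}(K-C_1-2C_1K\Psi_0^{-a})$. This is at
least $1$ for $r\ge r_0$, with $r_0$ independent of $K$. Let $y_0=\Phi_0(r_0)$
and $\Phi_0(r_1)=4y_0$. Fix $K$ so large that $F(2y_0)>F(y_0)+\Phi(r_1)$. Then
$\Phi+F(y_0)$ is larger than $F(\Psi_0)$ for $r=r_0$, and smaller for $r=r_1$. We
let $\Psi$ be the first function for $r\le r_0$, the second for $r\ge r_1$, and
their maximum in between.
\end{proof}

\section{Proof of Theorem~\ref{t:sup}}\label{s:sup}

By \eqref{eq:Phi}, $\ell^{p'}/\Phi\to0$ at infinity. As $\Phi(\infty)=\infty$, we
get $\Lambda=o(\Phi(R))$, and so $E=o(\Phi(R))$. This is the only use of the
assumption $\Phi(\infty)=\infty$.

\textbf{First step.} We prove \eqref{eq:up}. Let $\rho=R_{k_0+1}$, and define in
$B_\rho$
\[
\bar Q=F(z)\,,\quad z=\Phi(\rho)-\Phi(r)\,,\quad
F(z)=z+K\Lambda+K\Lambda\log\Big(1+\frac z{K\Lambda}\Big)\,.
\]
The function $F$ is concave, and $F'=1+K\Lambda/(z+K\Lambda)\in(1,2]$. By
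\eqref{eq:Phi},
\[
\Lp\bar Q+1\le1-(F')^{p-1}\le-\frac{cK\Lambda}{z+K\Lambda}\,,\qquad
|\nabla\bar Q|^p\le C\Lambda\,,
\]
with constants independent of $K$. As $\bar Q\ge z+K\Lambda$, the function
$\bar Q$ is a stationary supersolution for large $K$. By \eqref{eq:ext},
$Q(\tau)\le C\tau^{-2p'}\le\Lambda$ for $r\ge R_{k_0}$. Lemma~\ref{l:stat} gives
$Q(\tau)\le\bar Q$ in $B_\rho$, and \eqref{eq:up} follows from \eqref{eq:shift}.

\textbf{Second step.} We prove \eqref{eq:low}. By \eqref{eq:Phi},
$\underline Q=(\Phi(R_{-k})-\Phi)_+$ is a stationary subsolution. If
$k=k(N,p,m,g)$ is large, it satisfies the assumptions of Lemma~\ref{l:transfer}
for large $\tau$. Split the first integral in \eqref{eq:transfer} at a radius
$r'<r$. By monotonicity in $r$ we find
\begin{equation}\label{eq:split}
\Big(1+\frac1\tau\Big)^{-1/\kappa}\underline Q(r)^{1/\gamma}\le
Q_*(r')^{1/\gamma}+\frac{V(r')}{V(r)}\|Q(\tau)\|_\infty^{1/\gamma}.
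\end{equation}
Given $r'>0$, choose $r$ so that
$V(r)/V(r')=(e+\Phi(R)/\Lambda)^{\max(1,1/\gamma)}$. Since
$\|Q(\tau)\|_\infty\le C\Phi(R)\le C\tau\Lambda$, we obtain
$Q_*(r')\ge\underline Q(r)-C\Lambda$. On the other hand, by \eqref{eq:Phi},
\[
\underline Q(r')-\underline Q(r)\le\Lambda\log\frac{V(r)}{V(r')}\le CE\,.
\]
Together with \eqref{eq:shift} this proves \eqref{eq:low}. Finally
\eqref{eq:exact} follows from \eqref{eq:Q}.

\section{Proof of Theorem~\ref{t:second}}\label{s:second}

By \eqref{eq:Q} and \eqref{eq:power}, \eqref{eq:S} is equivalent to
\begin{equation}\label{eq:goal}
\sup_{u_0}\|Q(\tau)\|_\infty=\Phi(R)+(\nu_*-\nu+o(1))\lambda\log\tau\,.
\end{equation}
Likewise \eqref{eq:Srad} is the same relation for radial data, with $\nu_*$
replaced by $0$. The first step gives the lower bounds, and the other three give
the upper bounds. We fix $\eps\in(0,1/4)$ and let $\tau$ be large.

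\textbf{First step.} We define a function $\Psi$ and a number $\bar\nu$ in each
of three cases.

(i) For any $p$, let $\Psi=\Phi$ and $\bar\nu=0$.

(ii) For $p<2$, let $\Psi$ be given by Lemma~\ref{l:cone}, with $\eta$ and $\net$
fixed, and let $\bar\nu=\nu_*=n/2$.

(iii) For $p=2$, let $\bar\nu=\nu_*$, let $\net$ be a single point, and let
\[
\Psi=\Phi+\lambda D\min\{1,\ z_\net(\theta)+K_0r^{-\alpha}\}\,.
\]
In all cases $D=\tau^{2\bar\nu/n}$. We claim that
\begin{gather}
\Lp\Psi\le1\,,\qquad0\le\min\Psi\le C\lambda\,,\label{eq:a}\\
\Psi\ge\Phi+c\lambda Dz_\net-C\lambda\qquad\text{for }R/2\le r\le2R\,,\label{eq:b}\\
\Psi_r\ge((1-\eps)\lambda)^{1/p}\qquad
\text{where }|\Psi-\Phi(R)|\le\delta\Phi(R)\,,\label{eq:c}
\end{gather}
for some $\delta=\delta(\eps)>0$.

In case (i) this is clear, with any $\net$. In case (ii) it follows from
Lemma~\ref{l:cone}. For \eqref{eq:c} note that
$\partial_r\Psi_0=\sigma\Psi_0/r$ and $\Phi_0\le\Psi_0\le2\Phi_0$, while
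$\Phi_0'(R)^p=\lambda$.

In case (iii), $\Lp z_\net\le nr^{-2}$, and
$\Lp r^{-\alpha}\le-\alpha^2r^{-2}/2$ for large $r$. The minimum in the
definition of $\Psi$ equals $1$ for $r^\alpha\le K_0$. Hence $\Lp\Psi\le1$ if
$K_0$ is large. At the point where $z_\net=0$ and $r^\alpha=D$ we have
$\Phi\asymp D^{(2-\alpha)/\alpha}\asymp\lambda$, which gives \eqref{eq:a}.
Inequality \eqref{eq:b} is obvious, and \eqref{eq:c} follows from $D=o(\tau)$.

Now let $\rho=R_k$ with $k=\bar\nu-\nu-\kappa^{-1}-\eps$. For
$\tau_0\le\tau'\le\tau+1$ define
\[
\underline Q=b\,(A(\tau')-\Psi)_+\,,\quad
A(\tau')=\Phi(\rho)+(1-2\eps)\lambda(\tau'-\tau_0)\,,\quad b=1-K/\tau\,.
\]
Its support lies in $B_{2R}$. By \eqref{eq:a}, it is a subsolution provided that
\[
(1-2\eps)\lambda\le\gamma(1-b^{p-1})(A-\Psi)+b^{p-1}|\nabla\Psi|^p
\qquad\text{where }\Psi<A\,.
\]
Where $\Psi\ge(1-\delta)\Phi(R)$, this follows from \eqref{eq:c}. Elsewhere
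$A-\Psi\ge c\delta\tau\lambda$, and it holds for large $K$.

We estimate the mass at time $\tau_0$. The ball $B_{R/2}$ contributes at most
$\tau^Ce^{2^{-\alpha}\tau}$. For $r>R/2$ put $y=g(\rho)-g(r)$. By \eqref{eq:b},
on the support of $\underline Q(\tau_0)$ we have $y\ge cDz_\net-C$ and
$\underline Q(\tau_0)\le C\lambda(1+|y|)$. Since
$R^n\ell_0\lambda^{1/\gamma}\asymp\tau^\nu$,
\begin{align*}
\int_{r>R/2}\underline Q(\tau_0)^{1/\gamma}\di\mu
&\le C\tau^\nu e^{g(\rho)}\int_{\Sn}\int_{cDz_\net-C}^\infty
(1+|y|)^{1/\gamma}e^{-y}\di y\di\theta\\
&\le C\tau^\nu e^{g(\rho)}D^{-n/2}=C\tau^{-\eps}e^{\tau_0}.
\end{align*}
Thus the corresponding subsolution $\underline u$ has mass $o(1)$ at time
$t_0=t/\tau$. Take any datum $u_0\ge\underline u(t_0)$ of mass $1$, radial in
case (i). Then $u(t)\ge\underline u(t+t_0)$, and therefore
\begin{equation}\label{eq:lower2}
\begin{split}
\|Q(\tau)\|_\infty&\ge A(\tau)-C\lambda\\
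&=\Phi(R)+\big(\bar\nu-\nu-\eps-2\eps/\kappa+o(1)\big)\lambda\log\tau\,.
\end{split}
\end{equation}
This gives the lower bounds in \eqref{eq:S} and \eqref{eq:Srad}. In case (i) we
may also apply Lemma~\ref{l:transfer} and let $r\to0$ in \eqref{eq:transfer}.
Hence every fixed solution satisfies \eqref{eq:lower2} with $\bar\nu=0$.

\textbf{Second step.} Let $u$ be any solution of mass $1$. All estimates below
are uniform in $u$. We construct a supersolution in a shell, adapted to the
angular distribution of the mass of $u$.

In this step and the next we divide lengths by $\ell_0$, and $Q$, $\Phi$ by
$\lambda$, keeping the same symbols. Equation \eqref{eq:Qeq} and the identity
$\Lp\Phi=1$ keep their form, and $R$ becomes $\bar R=\alpha\tau$. For
$r\asymp\bar R$ we have
\[
g'(r)=(r/\bar R)^{\alpha-1},\quad
\Phi'=(g')^{-\frac1{p-1}}(1+O(1/\tau))\,,\quad\Phi''=O(1/\tau)\,.
\]
Let $r_i=(1-i\eps_1)\bar R$, $i=1,2,3$. Here $\eps_1=\eps_1(p,\alpha)$ is so small
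that $g'\le2\Phi'$ in the shell $\Sigma=\{r_3<r<\bar R+\tau^\eps\}$. Note that
$\Phi'\le1+o(1)$ in $\Sigma$.

For each integer value of the rescaled time in $[\tau_0,\tau+1]$, project the
measure $u\di\mu$ radially onto $\Sn$. Let $\omega$ be the sum of these
projections, so that $\omega(\Sn)\le C\log\tau$. Define
\begin{gather*}
H(\theta,s)=1+\tau^{n\eps}\int_{\Sn}\Gamma\di\omega(\xi)\,,\qquad
\Gamma=s^{-n/2}e^{-y},\quad y=\frac{1-\theta\cdot\xi}{2s}\,,\\
s(r)=\tau^{2\eps-2}+\int_r^{\bar R}\frac{\di\varrho}{(p-1)\varrho^2g'(\varrho)}\,,\\
\psi=\log H(\theta,s(r))+(\log\tau)^2\Big(\frac{r_2-r}{r_2-r_3}\Big)_+^3.
\end{gather*}
Put $d=\tau^2s(r)\asymp\tau^{2\eps}+(\bar R-r)_+$, and let $L$ denote any
quantity of the form $C(\log\tau)^C$. A direct calculation gives
\begin{equation}\label{eq:heat}
\Gamma_s-\Delta_\theta\Gamma=(y^2-ny)\Gamma\ge-\frac{n^2}4\Gamma\,,
\end{equation}
as well as $|\partial_s^i\nabla_\theta^j\Gamma|\le Cs^{-i-j/2}(1+y)^2\Gamma$ for
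$i+j\le2$. The set $\{y>C\log\tau\}$ contributes at most $1$ to
$\tau^{n\eps}\int(1+y)^2\Gamma\di\omega$, and $H\ge1$. Hence
$|\partial_s^i\nabla_\theta^jH|\le Ls^{-i-j/2}H$. Since $|s'|\le C\tau^{-2}$ and
$|s''|\le C\tau^{-3}$, we obtain in $\Sigma$
\begin{equation}\label{eq:der}
0\le\psi\le L\,,\quad|\nabla\psi|\le\frac L{\sqrt d}\,,\quad
|\psi_r|+|D^2\psi|\le\frac Ld\,,\quad|\psi_{rr}|\le\frac L{d^2}\,.
\end{equation}

We write
$\Lp z=\operatorname{tr}(D\Av(\nabla z)D^2z)+g'\Av(\nabla z)\cdot\theta$ for
$z=\Phi-\psi$. We expand around $\nabla\Phi=\Phi'\theta$, whose length is
$\asymp1$. In the first term we replace $D\Av(\nabla z)$ by
$(\Phi')^{p-2}(I+(p-2)\theta\otimes\theta)$. In the second we use Taylor's formula
of order two. By \eqref{eq:der} and $D^2\Phi=O(1/\tau)$, the result is
\begin{multline}\label{eq:HJ}
1+\Lp(\psi-\Phi)=O(Ld^{-3/2})\\
+(\Phi')^{p-2}\Big[(p-1)g'\psi_r+\frac{\Delta_\theta\psi}{r^2}
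+\frac{2-p}2\,\frac{g'}{\Phi'}\,\frac{|\nabla_\theta\psi|^2}{r^2}\Big]\,.
\end{multline}
By construction,
\[
(p-1)g'\psi_r\le-\frac{H_s}{r^2H}\,,\quad
\Delta_\theta\psi=\frac{\Delta_\theta H}H-|\nabla_\theta\psi|^2,\quad
\frac{2-p}2\,\frac{g'}{\Phi'}\le1\,.
\]
Thus by \eqref{eq:heat} the bracket in \eqref{eq:HJ} is at most $C\tau^{-2}$, and
$1+\Lp(\psi-\Phi)\le Ld^{-3/2}$.

Let $\rho(\tau')=\bar R+\tau'-\tau-\nu\log\tau$. For a constant $K$ to be chosen,
define $b$ and $A$ on $[\tau_0,\tau]$ by
\begin{alignat*}{2}
b'&=\gamma b(1-b^{p-1})\,,&\qquad b(\tau_0)&=(\log\tau)^2,\\
A'&=(1+\eps)b^{p-1},& A(\tau_0)&=\Phi(\rho(\tau_0))+K\,.
\end{alignat*}
Then $1-b^{1-p}$ is a multiple of $e^{-\kappa\tau'}$, so that $b>1$ and
$b(\tau)=1+O(1/\tau)$. Also
$\gamma\int(b^{p-1}-1)\di\tau'\le\log b(\tau_0)$. Hence
\begin{equation}\label{eq:A}
A(\tau)=\Phi(\bar R)+(\eps/\kappa-\nu+o(1))\log\tau\,.
\end{equation}
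Set $\zeta=A-\Phi+\psi$ and $\bar Q=b\zeta$. We compute
\[
\bar Q_{\tau'}-\gamma\bar Q(\Lp\bar Q+1)-|\nabla\bar Q|^p
=b^p\big[1+\eps-|\nabla\zeta|^p-\gamma\zeta(1+\Lp\zeta)\big]\,.
\]
Here $|\nabla\zeta|\le1+o(1)$ and $\zeta\le Cd$. Where $\zeta>0$ we therefore
have $\zeta(1+\Lp\zeta)\le L\tau^{-\eps}$. So $\bar Q$ is a supersolution in
$\Sigma\cap\{\zeta>0\}$.

\textbf{Third step.} We compare $Q$ with $\bar Q$. First we show that, for a
suitable $K$,
\begin{equation}\label{eq:front}
Q\le K\qquad\text{where }K+1\le\zeta\le K+2\,.
\end{equation}
At such a point $(r\theta,\tau')$ we have $|r-\bar R|\le C\log\tau$. In this
layer $g(r)=\tau+r-\bar R+o(1)$ and $\Phi(r)=\Phi(\bar R)+r-\bar R+o(1)$. Apply
\eqref{eq:loc} in the unit ball centered at $r\theta$, at the first integer time
not smaller than $\tau'$. This ball projects into the cap $U\subset\Sn$ of center
$\theta$ and radius $C/\tau$. Using monotonicity in time and the last relation in
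\eqref{eq:power}, we get
\[
Q(r\theta,\tau')\le C+C\big(\tau^n\omega(U)\,e^{\rho(\tau')-r}\big)^\gamma.
\]
In the layer $s\asymp\tau^{2\eps-2}$, whence $\tau^n\omega(U)\le CH$. Since
$A'\ge1$, we also have $He^{\rho(\tau')-r}\le e^{\zeta-K+1}\le e^3$. So $Q$ is
bounded by a constant independent of $K$, and \eqref{eq:front} follows.

Next, by \eqref{eq:up} and monotonicity,
\begin{equation}\label{eq:crude}
Q(\tau')\le(\Phi(\bar R)-\Phi)_++C\log\tau\,,\qquad\tau'\le\tau\,.
\end{equation}
Hence $Q\le\zeta+C\log\tau\le\bar Q$ at time $\tau_0$ where $\zeta\ge1$. The last
term of $\psi$ ensures that $Q\le\bar Q-1$ near $r=r_3$. Moreover $\zeta<0$ near
the outer boundary of $\Sigma$.

Divide $[\tau_0,\tau]$ into intervals $[\tau_i,\tau_{i+1}]$ on each of which $A$
increases by less than $1/2$. Apply Lemma~\ref{l:comp} successively on these
intervals, in the domains $\Omega_i=\{x\in\Sigma:\zeta(x,\tau_i)>K+1\}$. The
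remaining boundary condition is supplied by \eqref{eq:front}, and so is the
initial condition on $\Omega_{i}\setminus\Omega_{i-1}$. We conclude that
$Q(\tau)\le\bar Q(\tau)\le\zeta(\tau)+C$ near $r=r_1$.

We return to the original units. From now on let $\rho=(1-\eps_1)R$,
$s_1=s(r_1)\asymp1/\tau$, and
\[
h(\theta)=1+\frac{\tau^{n/2}}{\log\tau}\int_{\Sn}
e^{-|\theta-\xi|^2/(4s_1)}\di\omega(\xi)\,.
\]
Then $1\le h\le C\tau^{n/2}$ and $\int h\di\theta\le C$. By \eqref{eq:A} we have
proved that
\begin{equation}\label{eq:sphere}
Q(\tau)\le A_1-\Phi(\rho)+\lambda\log h\qquad\text{on }\partial B_\rho\,,
\end{equation}
where $A_1=\Phi(R)+\big((N+\kappa^{-1})\eps-\nu\big)\lambda\log\tau$.

\textbf{Fourth step.} We carry \eqref{eq:sphere} inside $B_\rho$. Suppose that
$\Psi$ is Lipschitz and
\begin{equation}\label{eq:inner}
\Lp\Psi\ge\max\{1,\ c|\nabla\Psi|^p/\lambda\}\ \text{ in }B_\rho\,,\qquad
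\Psi\le\Phi(\rho)-\lambda\log h\ \text{ on }\partial B_\rho\,.
\end{equation}
By the maximum principle $\Psi\le\Phi(\rho)$, so that
$A_1-\Psi\ge c\tau\lambda$. With $b=1+K/\tau$ we have
$1-b^{p-1}\Lp\Psi\le-cK|\nabla\Psi|^p/(\tau\lambda)$. Hence $b(A_1-\Psi)$ is a
stationary supersolution for large $K$. We use Lemma~\ref{l:stat} in $B_\rho$,
and \eqref{eq:up} outside $B_\rho$. If $\min\Psi=o(\Phi(R))$, as will be the
case, we obtain
\[
\|Q(\tau)\|_\infty\le A_1-\min\Psi+C\lambda\,.
\]
As $\eps$ is arbitrary, it remains to find $\Psi$ satisfying \eqref{eq:inner}
and $-\min\Psi\le\nu_*\lambda\log\tau+C\lambda$.

\emph{The case $p<2$, and the radial case.} Take $\Psi=\Phi-\lambda\log\max h$.
Then $-\min\Psi\le\frac n2\lambda\log\tau+C\lambda$. If $u$ is radial, then $h$ is
constant and therefore bounded, so that $-\min\Psi\le C\lambda$ for every $p$.

\emph{The case $p>2$.} Define $\hat h$ like $h$, with $2s_1$ in place of $s_1$.
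Then $\int\hat h\di\theta\le C$. From
$|\xi-\xi'|^2\le2|\theta-\xi|^2+2|\theta-\xi'|^2$ we get
\[
\log h(\theta)\le\log\hat h(\xi)+\frac{1-\theta\cdot\xi}{2s_1}\,,\qquad
\theta,\xi\in\Sn.
\]
Fix $\eta$ in Lemma~\ref{l:cone}, independent of $\tau$, so large that
$\eta\Phi_0(\rho)\ge\lambda/(2s_1)$. Cover $\Sn$ by finitely many caps of a small
fixed radius, and pick in each of them a point where $\hat h\le C$. This gives a
set $\net$ with $z_\net<z_0$ and
$\lambda\log h\le C\lambda+\eta\Phi_0(\rho)z_\net$. After subtraction of
$C\lambda$, the function given by Lemma~\ref{l:cone} satisfies \eqref{eq:inner}.
Thus $-\min\Psi\le C\lambda$.

\emph{The case $p=2$.} Extend $h$ to $B_\rho$ so that $\Lp h=0$, and take
$\Psi=\Phi-\lambda\log h$. Then $\Lp\Psi=1+\lambda|\nabla\log h|^2$, which implies
\eqref{eq:inner}. In spherical harmonics,
\[
h(r\theta)=\sum_{k\ge0}\frac{\varphi_k(r)}{\varphi_k(\rho)}\,h_k(\theta)\,,\qquad
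\|h_k\|_\infty\le C(1+k)^{n-1}.
\]
The last bound holds because $\int h\di\theta\le C$. Here $\varphi_0=1$. For
$k\ge1$, $\varphi_k$ is the positive increasing solution of the radial equation,
with $\varphi_k\sim r^k$ at $0$. The function $y=r\varphi_k'/\varphi_k$ solves
\[
ry'=k(k+n-1)-y(y+n-1+\alpha r^\alpha)\,,\qquad y(0)=k\,.
\]
The positive zero $y_*(r)$ of the right-hand side decreases from the value $k$,
and $y$ increases wherever $y<y_*$. Hence
$y\ge y_*\ge k^2/(k+\alpha r^\alpha)$. For $r\le\rho/2$, integration over
$(r,2r)$ gives
\[
h(r\theta)\le C\sum_{k\ge0}(1+k)^{n-1}\exp\Big(-\frac{ck^2}{k+r^\alpha}\Big)
\le C(1+r^\alpha)^{n/2}.
\]
For $r\ge\rho/2$ we have $\Psi>0$. Since $\Phi(r)\asymp r^{2-\alpha}$ for
$r\ge1$,
\begin{align*}
-\min\Psi&\le\sup_{r>0}\Big[\frac n2\lambda\log(1+r^\alpha)-\Phi(r)\Big]+C\lambda\\
&\le\frac{n\alpha}{2(2-\alpha)}\lambda\log\lambda+C\lambda
\le\nu_*\lambda\log\tau+C\lambda\,.
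\end{align*}
In the last step we used $\lambda\asymp\tau^{2(1-\alpha)/\alpha}$.

This proves \eqref{eq:S} and \eqref{eq:Srad}. In view of the end of the first
step, it also proves the statement on a fixed radial datum. If $u_0$ has compact
support, then at a large fixed time $u$ is bounded and compactly supported, by
Theorems \ref{t:sup} and \ref{t:fsp}. From that time on it lies below a radial
solution of finite mass. A change of the mass or of the origin of time changes
$\tau$ by $O(1)$, and does not affect \eqref{eq:Srad}. The proof is complete.

\section{Proof of Theorem~\ref{t:univ}}\label{s:univ}

Minimize
\[
\int_{B_\rho}\Big(\frac{c_1}p|\nabla w|^p-\frac{w_+^{1+\beta}}{1+\beta}\Big)\di\mu
\]
over the radial functions in $W^{1,p}_0(B_\rho)$. As $1+\beta<p$, the minimum is
attained and is negative. A minimizer $w_\rho$ is non-negative, and it is bounded
by the local maximum principle. It is decreasing in $r$, with
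\begin{equation}\label{eq:ode}
c_1V'|w_\rho'|^{p-1}=\int_{B_r}w_\rho^\beta\di\mu\,.
\end{equation}
Hence $w_\rho^\beta\ell\le c_1|w_\rho'|^{p-1}\le w_\rho(0)^\beta\ell$. On
integrating we find, for $W_\rho=w_\rho^{\kappa/(\kappa+1)}$,
\[
W_\rho\ge\Phi(\rho)-\Phi\,,\qquad
w_\rho\le Cw_\rho(0)^{\frac1{\kappa+1}}(\Phi(\rho)-\Phi)\,.
\]
Extend $w_\rho$ by zero. These functions are uniformly bounded, equicontinuous
and uniformly small at infinity. Along a sequence $\rho\to\infty$, therefore,
$W_\rho$ converges uniformly to a function $W\ge\Phi(\infty)-\Phi>0$ vanishing at
infinity. By \eqref{eq:ode}, $W$ is a stationary solution of \eqref{eq:Qeq}.

Fix a large $\tau$. As $r\to\infty$, $Q(\tau)$ decays exponentially in $g(r)$ by
\eqref{eq:ext}, while $W\ge c\,g(r)^{-1/(p-1)}$ by \eqref{eq:ell}.
Lemma~\ref{l:stat}, applied in large balls, gives $Q(\tau)\le W$. By monotonicity
this holds for all $\tau$.

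Conversely, fix $\rho$. By Lemma~\ref{l:pos}, $Q(\tau_1)\ge b_1W_\rho$ for some
$\tau_1$ and $b_1>0$. Let $b'=\gamma b(1-b^{p-1})$, $b(\tau_1)=b_1$. Then
$bW_\rho$ solves \eqref{eq:Qeq} in $B_\rho$ and vanishes on the boundary. By
Lemma~\ref{l:comp}, $Q(\tau)\ge b(\tau)W_\rho$. Since $b(\tau)\to1$ and
$W_\rho\to W$ uniformly, the claim follows.

\section{Proof of Theorem~\ref{t:fsp}}\label{s:fsp}

Recall that \eqref{eq:up} and \eqref{eq:split} hold whether or not
$\Phi(\infty)$ is finite. In \eqref{eq:split} take $r=R_{-k-1}$ and
$r'=R_{-k'}$. The left-hand side is at least $\tau^{-C}$, and the last term is at
most $\tau^{C-k'}$. If $k'$ is large, then $Q_*(r')>0$. This is the first
inclusion.

For the second, let $t$ be so large that $\supp u_0\subset B_{R_{k_0}}$. For
integers $j\le0$ put $t_j=2^jt$, $d_j=2^{j/\Ka}\tau^{-2}$ and
$a_j=(d_j/t_j)^{1/(p-1)}$. By \eqref{eq:ext} there is a constant $K$ such that,
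for $j<0$,
\[
P(x,t')\le Ka_jd_j\,,\qquad|x|\ge R_{k_0}\,,\quad t_j\le t'\le t_{j+1}\,.
\]
Let $\rho_j=R_{k_0}+(K+2)\sum_{i<j}d_i$, and
\[
\bar P(x,t')=a_j\big(\rho_j+Kd_j+d_jt'/t_j-|x|\big)_+\,.
\]
Where $\bar P>0$ we have $\bar P_{t'}=|\nabla\bar P|^p$ and $\Lp\bar P\le0$, so
$\bar P$ is a supersolution. For $t_j\le t'\le t_{j+1}$ it is at least
$(K+1)a_jd_j$ on $|x|=\rho_j$, and it vanishes for $|x|\ge\rho_{j+1}$.
Lemma~\ref{l:comp} in $\{|x|>\rho_j\}$ yields
\[
\int_{|x|>\rho_{j+1}}u(t_{j+1})\di\mu\le\int_{|x|>\rho_j}u(t_j)\di\mu\,.
\]
The right-hand side tends to $0$ as $j\to-\infty$. Hence $u(t)=0$ for
$|x|>\rho_0$. Since $\rho_0\le R_{k_0}+C\tau^{-2}<R_{k_0+1}$, the proof is
complete.

\end{document}
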